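\documentclass[a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{wide,labelindent=0pt,label=(\arabic*),topsep=2pt,itemsep=2pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Tropical Intersection Theory beyond Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
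\maketitle
\tableofcontents

\begin{abstract}
We extend the tropical intersection product of $\delta$-forms to a differential algebra of non-polyhedral currents of all bidegrees. This algebra is defined by a mass bound with respect to the Hessians of convex functions, and its product is the limit of products of smooth approximations. We prove that it is the largest differential algebra of currents of order zero that is compatible with convex functions, exterior products and the exchange of $d'$ and $d''$.
\end{abstract}

\section{Introduction}

Building on work of Gubler--K\"unnemann \cite{GK}, Mihatsch \cite{Mih} places Lagerberg's smooth forms \cite{Lag} and tropical cycles in a single algebra of \emph{$\delta$-forms}. These are the polyhedral currents on $\R^n$ whose derivatives $d'$ and $d''$ are polyhedral as well. His main theorem gives them a graded-commutative $\wedge$-product that obeys the Leibniz rule. The construction is combinatorial, so it does not apply to a general convex function, to the maximum of two smooth functions, or to a weak limit of tropical cycles.

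In this paper we remove polyhedrality from that theorem, and we determine how far the product can be extended. The obvious substitute for ``polyhedral'' would be ``of order zero'', meaning that the coefficients are measures. This turns out to be too weak, cf. Ex.~\ref{ex:log}. The right condition asks for a bound on the mass in many metrics at once.

\begin{defn}\label{def:intro}
A \emph{Hessian metric} on $\R^n$ is a Riemannian metric $g=D^2u$, where $u$ is a smooth convex function with $|\nabla u|\le 1$. The \emph{Hessian mass} of a current $T$ is
$$\|T\|:=\sup\big\{T(\eta)\ :\ \eta\text{ a test form with $|\eta|_g\le 1$ everywhere, for some Hessian metric }g\big\}.$$
We call $T$ an \emph{$H$-form} if $T$, $d'T$, $d''T$ and $d'd''T$ have finite Hessian mass after multiplication by any test function.
\end{defn}

The first result says what this means for familiar currents.

\begin{thm}\label{thm:intro1}
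The polyhedral $H$-forms are exactly the $\delta$-forms. The $H$-forms of bidegree $(0,0)$ are exactly the functions that are locally differences of convex functions. A closed current is an $H$-form if it is positive, or if it is weakly positive and strong in the sense of Berndtsson \cite{Ber}.
\end{thm}

Our main result is the following extension of \cite[Thm.~1.3]{Mih}, together with its converse.

\begin{thm}\label{thm:intro2}
For all $H$-forms $S$ and $T$, the products of their mollifications converge to an $H$-form $S\wedge T$. This product is associative and graded-commutative, satisfies the Leibniz rule for $d'$ and $d''$, and agrees with Mihatsch's product on $\delta$-forms. $H$-forms have pull-backs along all affine linear maps and proper push-forwards, and these satisfy the projection formula.
\end{thm}

\begin{thm}\label{thm:intro3}
For every $n$, let $\cA(\R^n)$ be a bigraded space of currents of order zero that contains the convex functions and is stable under $d'$ and $d''$. Assume that it carries an associative, graded-commutative product which satisfies the Leibniz rules and for which convex functions act by ordinary multiplication. Assume further that $\cA$ is stable under exterior products and under the exchange of $d'x_i$ and $d''x_i$. Then every element of $\cA(\R^n)$ is an $H$-form.
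\end{thm}

The $H$-forms have all the properties listed in Thm.~\ref{thm:intro3}, so they form the largest such system. Note that no continuity of the product is assumed there. If the product of $\cA$ can be computed on the diagonal, as in \cite[Thm.~4.1]{Mih}, then it is also the restriction of ours, cf. Thm.~\ref{thm:max}.

The precise version of Thm.~\ref{thm:intro2} is Thm.~\ref{thm:main}, and it says more. The product already exists if only the currents and their $d'$-derivatives have locally finite Hessian mass. It is jointly continuous along weakly convergent sequences for which these masses stay bounded. Translating one factor by $v$ changes it by $O(|v|^{1/2})$, with optimal exponent. This is a uniform version of the limit statement \cite[Prop.~4.19]{Mih} behind the fan displacement rule.

We next comment on earlier work. The calculus of $\delta$-forms has been carried over to other ambient spaces by Mihatsch \cite{Mih2}, Burgos Gil--Gubler--K\"unnemann \cite{BGK} and Amini--Piquerez--Wu \cite{APW}; the forms in these works are still piecewise smooth on polyhedra. Outside the polyhedral setting, Lagerberg \cite{Lag} and Berndtsson \cite{Ber} adapt the method of Bedford--Taylor \cite{BT} to multiply closed positive currents by $d'd''u$ for convex $u$. On the complex side, Babaee--Dinh \cite{BD} and Babaee--Dinh--Green-Tripp \cite{BDG} intersect tropical currents with closed positive currents by means of the super-potentials of Dinh--Sibony \cite{DS}. These methods rest on closedness and positivity, while Thm.~\ref{thm:intro2} assumes neither. We know of no earlier maximality statement like Thm.~\ref{thm:intro3}.

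The key step is Thm.~\ref{thm:dom}: A smooth form of Hessian mass $1$ is bounded \emph{pointwise} in a single Hessian metric, by a constant that depends only on $n$. We find this metric by optimal transport and a separation argument. The first idea comes from Serre's compensated integrability \cite{Serre}, and its role here resembles that of Guth's visibility lemma \cite{Guth}; see also \cite{Kak}. The second is familiar from factorization theory \cite{CHV}. The passage from estimates to a product follows the theory of flat forms and normal currents \cite{Whi,Fed}. For Thm.~\ref{thm:intro3} we test against rapidly oscillating convex functions, in the manner of Nash \cite{Nash}. The use of the diagonal is due to Allermann--Rau \cite{AR}.

We work on $\R^n$ throughout and do not treat singular ambient spaces. We also do not extend the third grading of $\delta$-forms or the associated boundary operators, cf. Ex.~\ref{ex:cone}.

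\subsubsection*{Layout}

\S\ref{s:forms} develops the Hessian mass. Thm.~\ref{thm:intro1} is proved in \S\ref{s:H}. The product is constructed in \S\ref{ss:existence}, and Thm.~\ref{thm:intro3} is proved in \S\ref{ss:max}.

\section{Forms and Currents}\label{s:forms}

\subsection{Pointwise norms}

We follow the conventions of \cite[\S2]{Mih} and write $A$, $A_c$ and $B$ for smooth forms, test forms and $\delta$-forms. Currents are forms $\sum T_{I,K}\,d'x_I\wedge d''x_K$ with distribution coefficients, and $T(\eta)=\int T\wedge\eta$. We identify $(n,n)$-forms with functions by means of $\omega=d'x_1\wedge d''x_1\wedge\dots\wedge d'x_n\wedge d''x_n$. The algebra involution that exchanges all $d'x_i$ and $d''x_i$ is denoted by $J$, and $S\times T$ is the exterior product of currents. We put $(\tau_vT)(x)=T(x-v)$ and $T_\eps=T*\rho_\eps$, where $\rho_\eps$ is a smooth probability density supported in the $\eps$-ball. The letter $C$ stands for constants that depend only on the dimension, and $\chi$ for test functions.

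A positive definite quadratic form $g$ on $\R^n$ defines a Euclidean norm $|\cdot|_g$ on constant forms: The monomials in $d'\ell_i$ and $d''\ell_i$ are orthonormal whenever $g=\sum_{i=1}^n\ell_i^2$. We put
$$m_g(\alpha):=|\alpha|_g\,\det g.$$
For an $(n,n)$-form, $m_g(\alpha)$ is the absolute value of the corresponding number.

\begin{lem}\label{lem:point}
Let $g$ and $G$ be positive definite, and let $\alpha$ and $\gamma$ be constant forms.
\begin{enumerate}
\item We have $|\alpha\wedge\gamma|_g\le 2^n|\alpha|_g|\gamma|_g$. Moreover, $m_g(\alpha)$ is the maximum of the $(n,n)$-part of $\alpha\wedge\eta$ over all $\eta$ with $|\eta|_g\le1$.
\item If $g\le tG$ with $t\ge1$, then $|\alpha|_G\le t^n|\alpha|_g$ and $m_g(\alpha)\le t^nm_G(\alpha)$.
\item The function $g\mapsto|\alpha|_g$ is convex.
\item If $f\colon\R^m\to\R^n$ is linear and $G$ is a form on $\R^m$ with $f^*g\le G$, then $|f^*\alpha|_G\le|\alpha|_g$.
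\end{enumerate}
\end{lem}

\begin{proof}
Any two positive definite forms are diagonalized by a change of coordinates of determinant $1$. For $g=\sum\lambda_ix_i^2$, the $4^n$ monomials are orthogonal and satisfy
$$|d'x_I\wedge d''x_K|_g^2=\prod_{i\in I}\lambda_i^{-1}\prod_{k\in K}\lambda_k^{-1},\qquad m_g(d'x_I\wedge d''x_K)^2=\prod_{i\notin I}\lambda_i\prod_{k\notin K}\lambda_k.$$
This gives (1) and (2). It also shows that along any segment of metrics, $|\alpha|_g^2$ is a sum of log-convex functions. So $|\alpha|_g$ is log-convex, which implies (3). For (4), note that exterior powers of a linear contraction are contractions.
\end{proof}

\subsection{Hessian mass}

Let $\G=\G(\R^n)$ be the set of Hessian metrics. It is convex, stable under translation and mollification, and contains $g_0:=D^2(1+|x|^2)^{1/2}$. For $g=D^2u\in\G$, the map $\nabla u$ embeds $\R^n$ into the unit ball. Writing $\kappa_n$ for the volume of that ball, we get
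\begin{equation}\label{eq:vol}
\int\det g\le\kappa_n.
\end{equation}
A current of order zero has the form $T=\alpha\,\nu$ for a Borel form $\alpha$ and a positive Radon measure $\nu$. We then write $\int m_g(T):=\int m_g(\alpha)\,d\nu$.

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item The Hessian mass is a norm with values in $[0,\infty]$ and is lower semicontinuous for weak convergence. It is invariant under translations and $J$. It does not increase under mollification or under projection to a bidegree.
\item If $\|T\|<\infty$, then $T$ has order zero. If $T$ has order zero, then $\|T\|=\sup_{g\in\G}\int m_g(T)$.
\item If $T$ has order zero and $\alpha$ is a bounded Borel form with compact support, then $\|\alpha\wedge T\|\le C_\alpha\|T\|$ for a constant $C_\alpha$.
\item If $T$ is a continuous form with $|T|_G\le1$ for some $G\in\G$, then $\|T\|\le C$.
\end{enumerate}
\end{lem}

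\begin{proof}
Part (1) is clear from Def.~\ref{def:intro}. For (2), testing with $g_0$ shows that $T$ has order zero. The formula follows from Lem.~\ref{lem:point}\,(1) and the duality between measures and test functions, applied in a smooth $g$-orthonormal frame. For (3), let $g\in\G$ and put $g'=(g+g_0)/2$. Lem.~\ref{lem:point} gives
$$m_g(\alpha\wedge T)\le2^nm_{g'}(\alpha\wedge T)\le8^n\,|\alpha|_{g_0}\,m_{g'}(T).$$
For (4), put $g'=(g+G)/2$ instead. Then $m_g(T)\le2^n|T|_{g'}\det g'\le4^n\det g'$, and \eqref{eq:vol} applies.
\end{proof}

\subsection{Domination by one Hessian metric}

We need the following form of the theorems of Brenier and McCann, cf. \cite[Thms.~2.12 and 4.8]{Vil}. Let $h$ be a probability density with compact support. Then there is a convex function $u$ whose gradient pushes $h\,dx$ forward to the uniform probability measure on the unit ball. The absolutely continuous part of its Hessian satisfies $\det D^2_{\rm ac}u=\kappa_nh$ almost everywhere on $\{h>0\}$.

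\begin{lem}\label{lem:MA}
For every continuous probability density $f$ with compact support, there is $G\in\G$ with $G\ge g_0/2$ and $f\le C\det G$.
\end{lem}

\begin{proof}
Pick a continuous, compactly supported probability density $h$ with $h>f/2$ on $\Supp f$, and let $u$ be as above. Replace $u$ by the supremum of its affine minorants with slope in the closed unit ball. This does not change $u$ on the open set $\{h>0\}$ and makes it $1$-Lipschitz on $\R^n$. We have $D^2u_\eps\ge(D^2_{\rm ac}u)*\rho_\eps$, and $\det^{1/n}$ is concave and increasing on positive semidefinite matrices. Hence
$$(\det D^2u_\eps)^{1/n}\ge(\kappa_nh)^{1/n}*\rho_\eps.$$
The right hand side converges uniformly to $(\kappa_nh)^{1/n}$, so $\det D^2u_\eps\ge\kappa_nf/2$ for small $\eps$. Take $G=(D^2u_\eps+g_0)/2$.
\end{proof}

\begin{thm}\label{thm:dom}
For every $T\in A_c$, there is $g\in\G$ such that $|T|_g\le C\|T\|$ everywhere.
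\end{thm}

\begin{proof}
Let $K$ be a closed ball containing $\Supp T$ and put $L=\inf_{g\in\G}\max_K|T|_g$. We may assume $T\neq0$, so that $\|T\|>0$, and it is enough to show $L\le C\|T\|$.

(1) The set of $F\in C^0(K)$ with $F\ge|T|_g$ for some $g\in\G$ is convex by Lem.~\ref{lem:point}\,(3). It does not meet the open convex set $\{F:\max F<L\}$. By the Hahn--Banach theorem, a nonzero measure $\mu$ on $K$ separates the two sets. This measure is positive, because the second set is stable under subtracting nonnegative functions. After normalizing $\mu$ to total mass $1$, we obtain
\begin{equation}\label{eq:sep}
\int|T|_g\,d\mu\ge L\qquad\text{for all }g\in\G.
\end{equation}

(2) Apply Lem.~\ref{lem:MA} to $f=\mu*\rho_\eps$, and let $G$ be the resulting metric. Put $g(x)=\int G(x+v)\rho_\eps(v)\,dv$, which defines an element of $\G$. By \eqref{eq:sep} and Jensen's inequality,
$$L\le\iint|T(x)|_{G(x+v)}\,\rho_\eps(v)\,dv\,d\mu(x).$$
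Since $G\ge g_0/2$ and $T$ is uniformly continuous, replacing $T(x)$ by $T(x+v)$ changes the right hand side by $o(1)$ as $\eps\to0$. Therefore
$$L\le\int|T|_G\,f+o(1)\le C\int m_G(T)+o(1)\le C\|T\|+o(1).\qedhere$$
\end{proof}

\begin{cor}\label{cor:est}
\begin{enumerate}
\item For $S,T\in A_c(\R^n)$, we have $\|S\wedge T\|\le C\|S\|\,\|T\|$.
\item Let $f\colon\R^m\to\R^n$ be affine linear. Then $\|f^*S\|\le C_f\|S\|$ for $S\in A_c(\R^n)$, and $\|f_*T\|\le C_f\|T\|$ for every current $T$ on $\R^m$ with compact support.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $g_1$ and $g_2$ be the metrics that Thm.~\ref{thm:dom} provides for $S$ and $T$. For $G=(g_1+g_2)/2$, Lem.~\ref{lem:point} gives $|S\wedge T|_G\le C\|S\|\|T\|$. Now use Lem.~\ref{lem:norm}\,(4).

(2) Let $t-1$ be the Lipschitz constant of $f$. If $g\in\G(\R^n)$, then $G=(f^*g+g_0)/t$ lies in $\G(\R^m)$, and $|f^*\eta|_G\le t^m|\eta|_g\circ f$ for every form $\eta$. The first estimate follows from Thm.~\ref{thm:dom} and Lem.~\ref{lem:norm}\,(4). The second follows from $(f_*T)(\eta)=T(\chi f^*\eta)$, where $0\le\chi\le1$ equals $1$ near $\Supp T$.
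\end{proof}

\section{$H$-Forms}\label{s:H}

\begin{defn}
Let $M$ be the space of currents $T$ with $\|\chi T\|<\infty$ for all $\chi$. Put
$$H':=\{T\in M\ :\ d'T\in M\},\qquad H:=\{T\in H'\ :\ d''T\in H'\},\qquad N(T):=\|T\|+\|d'T\|.$$
A sequence $T_j\in H'$ \emph{converges boundedly} to $T$ if it converges weakly and $\sup_jN(\chi T_j)<\infty$ for all $\chi$.
\end{defn}

Thus $H$ is the space of $H$-forms. It is bigraded and stable under $d'$, $d''$ and $J$, while $H'$ is stable under $d'$. The following facts are immediate from Lem.~\ref{lem:norm}. Membership in $M$, $H'$ and $H$ is a local condition. We have $N(\chi T)\le C_\chi N(T)$, and $H'$ is closed under bounded convergence. For $T\in H'$, the mollifications $T_\eps$ converge boundedly to $T$. Finally, $M$ contains all forms with locally bounded coefficients, since $\|1\|\le\kappa_n$. In particular, $H'$ contains Whitney's flat forms in bidegree $(p,0)$.

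We recall the positivity notions from \cite[\S3]{Ber}. An \emph{elementary} $(p,p)$-form is a product $\prod_{i=1}^pd'\ell_i\wedge d''\ell_i$ for linear functions $\ell_i$. A constant $(p,p)$-form $\alpha$ is \emph{strong} if it is a real linear combination of elementary forms. It is \emph{weakly positive} if $\alpha\wedge\gamma\ge0$ for all elementary $\gamma$ of complementary degree. It is \emph{positive} if the coefficient matrix of $(-1)^{p(p-1)/2}\alpha$ is symmetric and positive semidefinite, which implies weak positivity. A current has one of these properties if all its mollifications have it pointwise. Closed means $d'$-closed and $d''$-closed.

\begin{prop}\label{prop:pos}
Let $T$ be a closed $(p,p)$-current that is positive, or weakly positive and strong. Then $T\in H$. A weakly convergent sequence of such currents converges boundedly.
\end{prop}

\begin{proof}
Put $\beta=\sum d'x_i\wedge d''x_i$ and $k=n-p$. We show that for every $\chi$, there is a test function $\psi$, independent of $T$, with $\|\chi T\|\le T(\psi\beta^k)$. This implies both claims. By mollification and lower semicontinuity, we may assume that $T$ is smooth.

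A constant form $\alpha$ of either type satisfies $|\alpha|\le C\,\alpha\wedge\beta^k$ in the standard metric, cf. \cite[\S3]{Ber}. Indeed, if the right hand side vanishes, then $\alpha\wedge\gamma=0$ for all elementary $\gamma$. This forces $\alpha=0$ in both cases, and the inequality follows by compactness. Both types are invariant under linear changes of coordinates. So for $g=D^2u\in\G$ we have pointwise
$$m_g(T)\le C\,T\wedge(d'd''u)^k.$$
It remains to apply the Chern--Levine--Nirenberg argument, cf. \cite[Lem.~4.1]{Ber}. Normalize $u(0)=0$, so that $|u(x)|\le|x|$. For every test function $\psi_0\ge0$, there is a test function $\psi_1\ge0$, independent of $u$, with $u\,d'd''\psi_0\le\psi_1\beta$. For $1\le j\le k$, integration by parts and weak positivity give
\begin{align*}
\int\psi_0\,T\wedge(d'd''u)^j\wedge\beta^{k-j}&=\int u\,d'd''\psi_0\wedge T\wedge(d'd''u)^{j-1}\wedge\beta^{k-j}\\
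&\le\int\psi_1\,T\wedge(d'd''u)^{j-1}\wedge\beta^{k-j+1}.
\end{align*}
Start with $\psi_0\ge|\chi|$ and use this $k$ times.
\end{proof}

\begin{prop}\label{prop:DC}
For a current $f$ of bidegree $(0,0)$, the following are equivalent: $f\in H$; $d'd''f\in M$; and $f$ is locally a difference of convex functions.
\end{prop}

\begin{proof}
For convex $u$, the forms $u$, $d'u$ and $d''u$ have locally bounded coefficients, and $d'd''u$ is closed and positive. So $u\in H$. The third condition thus implies the first, which implies the second.

Assume that $d'd''f\in M$. Let $K$ be a closed ball and let $\chi=1$ near $K$. Apply Thm.~\ref{thm:dom} to $(\chi\,d'd''f)_\eps$. We get a constant $L$ and smooth convex $1$-Lipschitz functions $u^{(\eps)}$, vanishing at $0$, such that $D^2f_\eps\ge-L\,D^2u^{(\eps)}$ on $K$ for small $\eps$. Along a subsequence, $u^{(\eps)}$ converges locally uniformly to a convex function $u$. Then $f+Lu$ has positive semidefinite Hessian in the interior of $K$, so it is a convex function there.
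\end{proof}

\begin{prop}\label{prop:poly}
Every polyhedral current lies in $M$. For a polyhedral current $T$, the conditions $T\in B$, $T\in H$ and $T\in H'$ are equivalent.
\end{prop}

\begin{proof}
Let $[\sigma,\mu]$ be a weighted polyhedron with affine span $L_\sigma$. The current $[L_\sigma,\mu]$ is closed and positive, hence lies in $M$. Since $\alpha\wedge[\sigma,\mu]=1_\sigma\alpha\wedge[L_\sigma,\mu]$, the first claim follows from Lem.~\ref{lem:norm}\,(3). As $B$ is stable under $d'$ and $d''$, we obtain $B\subseteq H\subseteq H'$.

Conversely, let $T=\sum_\sigma\alpha_\sigma\wedge[\sigma,\mu_\sigma]\in H'$ be bihomogeneous, where $\sigma$ runs through a weighted polyhedral complex. By \cite[Thm.~3.3]{Mih}, $T$ is a $\delta$-form if it is balanced. This means that for every cell $\tau$ and every nonzero affine linear $z$ with $z|_\tau=0$, the form
$$\gamma:=\sum_{\tau\subset\sigma\text{ a facet}}\frac{\partial z}{\partial n_{\sigma,\tau}}\,\alpha_\sigma|_\tau$$
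vanishes, where the $n_{\sigma,\tau}$ are normal vectors. By Stokes' Theorem, as in the proof of loc.\ cit., $d'T$ differs from a polyhedral current by $\sum_\tau R_\tau$, where
$$R_\tau(\eta)=\int_{[\tau,\mu_\tau]}\sum_{\tau\subset\sigma\text{ a facet}}(\alpha_\sigma\wedge\eta,n''_{\sigma,\tau})|_\tau$$
and $(\,\cdot\,,n'')$ is contraction in the $d''$-variables. The $R_\tau$ have order zero and are concentrated on the disjoint relative interiors of the $\tau$. So each of them lies in $M$ by Lem.~\ref{lem:norm}\,(3).

Normalize $|\nabla z|=1$ and consider $g=\big(g_0+D^2(z^2+\eps^2)^{1/2}\big)/2\in\G$. On $\{z=0\}$ we have $|d''z|_g\le(2\eps)^{1/2}$. Hence $R_\tau(d''z\wedge\eta)=O(\eps^{1/2})$ for every fixed test form $\eta$, and so this number is $0$. Since $d''z|_\tau=0$, it equals $\pm\int_{[\tau,\mu_\tau]}\gamma\wedge\eta$. Thus $\gamma=0$.
\end{proof}

The three propositions together prove Thm.~\ref{thm:intro1}.

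\section{Intersection Theory}\label{s:inter}

\subsection{Main result}

For an affine linear map $f\colon\R^m\to\R^n$, let $\Gamma_f=(\mathrm{id},f)_*1\in B(\R^m\times\R^n)$ be its graph, and put $\Delta=\Gamma_{\mathrm{id}}$. We denote the two projections of a product by $p_1$ and $p_2$.

\begin{thm}\label{thm:main}
There is a unique product $\wedge\colon H'\times H'\to H'$ that extends the product of smooth forms and is continuous in the following sense: If $S_j\to S$ and $T_j\to T$ boundedly, then $S_j\wedge T_j\to S\wedge T$ boundedly. It has the following properties.
\begin{enumerate}
\item It is bilinear, bihomogeneous, associative and graded-commutative, and it satisfies the Leibniz rule for $d'$. The $H$-forms are a subalgebra, on which the Leibniz rule holds for $d''$ as well.
\item If $S\in H'$ is a smooth form or a continuous function, then $S\wedge T$ is the ordinary product.
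\item The spaces $H'$ and $H$ are stable under exterior products, and under push-forward along affine linear maps that are proper on the support. Moreover,
\begin{equation}\label{eq:diag}
S\wedge T=p_{1,*}\big(\Delta\wedge(S\times T)\big).
\end{equation}
\item For every affine linear map $f$, the pull-back of smooth forms extends continuously to $H'$. It is functorial, preserves $H$, and commutes with $\wedge$, with $d'$, and on $H$ with $d''$. If $f$ is proper on $\Supp T$, then $f_*(T\wedge f^*S)=f_*T\wedge S$.
\item On $\delta$-forms, it agrees with the product of \cite[Thm.~4.1]{Mih}.
\item For $S,T\in H'$ with compact support, $\eta\in A_c$ and $v\in\R^n$,
\begin{align}
N(S\wedge T)&\le C\,N(S)N(T),\label{eq:submult}\\
\big|\big(S\wedge(T-\tau_vT)\big)(\eta)\big|&\le C\,|v|^{1/2}N(S)N(T)N(\eta).\label{eq:holder}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of the uniqueness assertion]
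Since $S_\eps\to S$ and $T_\eps\to T$ boundedly, any such product satisfies $S\wedge T=\lim_{\eps\to0}S_\eps\wedge T_\eps$.
\end{proof}

Existence is shown in \S\ref{ss:existence}. We first give two examples.

\begin{ex}
The exponent in \eqref{eq:holder} is optimal, already for $\delta$-forms on $\R$. Let $S$ be the Dirac measure at $0$ and let $T=\eps^{-1/2}\max\{\eps-|x|,0\}$ with $\eps\le1$. Then $N(S)=1$, and $N(T)\le4$ by \eqref{eq:vol} and the Cauchy--Schwarz inequality. But $S\wedge(T-\tau_\eps T)=\eps^{1/2}S$.
\end{ex}

\begin{ex}\label{ex:cone}
On $\R^2$, the $H$-form $d'd''|x|$ has locally integrable coefficients. Approximating $|x|$ by $(|x|^2+\eps^2)^{1/2}$ shows that its square is $2\pi$ times the Dirac measure at $0$. So the grading of $\delta$-forms by codimension has no evident multiplicative extension to $H$.
\end{ex}

\subsection{Existence of the $\wedge$-product}\label{ss:existence}

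The next lemma is a quantitative form of the homotopy used in \cite[Prop.~4.19]{Mih}.

\begin{lem}\label{lem:transl}
For $R,T\in A_c$ and $v\in\R^n$,
$$\Big|\int R\wedge(T-\tau_vT)\Big|\le C\,|v|^{1/2}N(R)N(T).$$
\end{lem}

\begin{proof}
We may assume that $R$ and $T$ are bihomogeneous and that $v=\eps e$ with $\eps>0$ and $|e|=1$. Let $\iota$ denote contraction with $e$ in the $d'$-variables, and put $hT=\int_0^\eps\tau_{te}\,\iota T\,dt$. The operator $d'\iota+\iota d'$ differentiates the coefficients in the direction $e$, so $T-\tau_vT=d'hT+hd'T$. Integrating by parts,
$$\int R\wedge(T-\tau_vT)=\int R\wedge hd'T\pm\int d'R\wedge hT.$$
It therefore suffices to prove $|\int R\wedge hT|\le C\eps^{1/2}\|R\|\|T\|$ for all bihomogeneous $R,T\in A_c$.

Consider the maps $p(x,t)=x$ and $q(x,t)=x-te$ from $\R^n\times\R$ to $\R^n$. Modulo multiples of $d''t$, we have $q^*T=\tau_{te}T-d't\wedge\tau_{te}\iota T$. Hence
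\begin{equation}\label{eq:homotopy}
\int R\wedge hT=\pm\int_{\R^n\times[0,\eps]}p^*R\wedge q^*T\wedge d''t.
\end{equation}
Let $g_1$ and $g_2$ be the metrics from Thm.~\ref{thm:dom} for $R$ and $T$, and put $\psi(t)=(t^2+\eps^2)^{1/2}$. Then
$$G=\tfrac14\big(p^*g_1+q^*g_2+\psi''(t)\,dt^2\big)$$
lies in $\G(\R^{n+1})$. For $t\in[0,\eps]$ we have $\psi''(t)\ge2^{-3/2}\eps^{-1}$, and so $|d''t|_G\le4\eps^{1/2}$. By Lem.~\ref{lem:point}, the integrand in \eqref{eq:homotopy} is bounded by $C\eps^{1/2}\|R\|\|T\|\det G$. We conclude by \eqref{eq:vol}.
\end{proof}

For the comparison with other products, we record how the Leibniz rule determines multiplication by $d'd''u$, cf. \cite[\S4.1]{Mih}. Let $u$ be a continuous function, and let $T$, $d'T$, $d''T$ and $d'd''T$ have order zero. Define
\begin{equation}\label{eq:Du}
\mathcal D_uT:=d'd''(uT)-d'(u\,d''T)+d''(u\,d'T)+u\,d'd''T.
\end{equation}
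For fixed $T$, this current depends continuously on $u$ with respect to locally uniform convergence. For smooth $u$, it is the ordinary product $d'd''u\wedge T$.

\begin{lem}\label{lem:Du}
Let $\cA$ be a bigraded space of currents of order zero that is stable under $d'$ and $d''$, with a product that satisfies both Leibniz rules. Let $u\in\cA$ be a continuous function such that $u\wedge T=uT$ for all $T\in\cA$. Then $d'd''u\wedge T=\mathcal D_uT$ for all $T\in\cA$.
\end{lem}

\begin{proof}
The Leibniz rules give $d''u\wedge T=d''(uT)-u\,d''T$ and $d'd''u\wedge T=d'(d''u\wedge T)+d''u\wedge d'T$. Insert the first identity, for $T$ and for $d'T$, into the second.
\end{proof}

Put $\varphi_i=\max\{x_i,y_i\}$ on $\R^n\times\R^n$. Then $\Delta=\mathcal D_{\varphi_1}\cdots\mathcal D_{\varphi_n}1$, cf. \cite[Rmk.~9.2]{AR} and \cite[\S4.1]{Mih}. Consider associative products on $\R^n$ and $\R^{2n}$ that satisfy \eqref{eq:diag}, and assume that Lem.~\ref{lem:Du} applies to the $\varphi_i$. It follows that
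\begin{equation}\label{eq:formula}
S\wedge T=p_{1,*}\big(\mathcal D_{\varphi_1}\cdots\mathcal D_{\varphi_n}(S\times T)\big),
\end{equation}
and the right hand side no longer involves the product.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
(a) Let first $S,T\in A_c$. Then \eqref{eq:submult} follows from Cor.~\ref{cor:est}\,(1) and the Leibniz rule. Applying Lem.~\ref{lem:transl} to $R=\eta\wedge S$, one bidegree at a time, gives \eqref{eq:holder}. Averaging over $v$ yields
\begin{equation}\label{eq:moll}
\big|(S\wedge T-S\wedge T_\eps)(\eta)\big|\le C\,\eps^{1/2}N(S)N(T)N(\eta).
\end{equation}

(b) Let $S_j\to S$ and $T_j\to T$ boundedly, with all $S_j$ and $T_j$ smooth, and fix $\eta\in A_c$. Multiplying by a test function that equals $1$ near $\Supp\eta$, we may assume that all supports lie in one compact set and that $N(S_j)$ and $N(T_j)$ are bounded. By \eqref{eq:moll}, there is a constant $c$ with
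$$\big|(S_j\wedge T_j)(\eta)-(S_j\wedge(T_j)_\eps)(\eta)\big|\le c\,\eps^{1/2}\qquad\text{for all $j$ and $\eps$.}$$
For fixed $\eps$, the forms $(T_j)_\eps$ converge to $T_\eps$ with all derivatives. So the second term tends to $(S\wedge T_\eps)(\eta)$ as $j\to\infty$. It follows that $(S_j\wedge T_j)(\eta)$ is a Cauchy sequence with limit $\lim_{\eps\to0}(S\wedge T_\eps)(\eta)$. This limit does not depend on the sequences, and we define $(S\wedge T)(\eta)$ to be its value.

By \eqref{eq:submult}, the numbers $N(\chi^2S_j\wedge T_j)\le C\,N(\chi S_j)N(\chi T_j)$ are bounded for every $\chi$. Hence $S\wedge T\in H'$, and $S_j\wedge T_j\to S\wedge T$ boundedly. The product is $C^\infty$-bilinear, and $\Supp(S\wedge T)\subseteq\Supp S\cap\Supp T$. Taking one sequence constant shows that it is the ordinary product if one factor is smooth.

(c) Let $S,T\in H'$ have compact support. Apply \eqref{eq:submult}, \eqref{eq:holder} and \eqref{eq:moll} to their mollifications and pass to the limit. Since mollification does not increase $N$, the three estimates hold for $S$ and $T$ as well. This proves (6). Now the argument of Step (b) applies verbatim to boundedly convergent sequences that are not smooth, which proves the continuity.

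(d) Every identity in (1) holds for mollifications and passes to the limit. For the Leibniz rule, we use that $d'S_\eps=(d'S)_\eps$ converges boundedly because $d'S\in H'$. If $S,T\in H$ are homogeneous, then $d''S,d''T\in H'$, and in the same way
$$d''(S\wedge T)=d''S\wedge T+(-1)^{\deg S}S\wedge d''T.$$
The right hand side lies in $H'$, so $S\wedge T\in H$. If $u\in H'$ is a continuous function, then $u\wedge T=\lim u_\eps T=uT$ because $T$ has order zero. This proves (1) and (2).

(e) By mollification, the first estimate in Cor.~\ref{cor:est}\,(2) extends to compactly supported currents if $f$ is a projection. Pull-back along projections commutes with $d'$ and $d''$, so it preserves $H'$, $H$ and bounded convergence. The second estimate gives the same for push-forward, provided the supports lie in a fixed closed set on which the map is proper. In particular,
$$S\times T=\lim S_\eps\times T_\eps=p_1^*S\wedge p_2^*T$$
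lies in $H'$, and in $H$ if $S$ and $T$ do. We have $\Delta\in H$ by Prop.~\ref{prop:poly}. Both sides of \eqref{eq:diag} are continuous in $(S,T)$ and agree for smooth forms. This proves (3).

(f) As in \cite[Prop.~4.2]{Mih}, define $f^*S:=p_{1,*}(\Gamma_f\wedge p_2^*S)$. By Step (e), this is continuous in $S$ and preserves $H'$ and $H$. For smooth $S$ it is the usual pull-back. All identities in (4) hold for smooth $S$, and hence in general by continuity.

(g) By \cite[Thm.~4.1]{Mih}, the product of $\delta$-forms is associative, satisfies both Leibniz rules and \eqref{eq:diag}, and has $\varphi\wedge T=\varphi T$ for piecewise linear $\varphi$. We have shown the same for the product on $H$. So both are given by \eqref{eq:formula}, which proves (5).
\end{proof}

\subsection{Maximality}\label{ss:max}

\begin{defn}\label{def:calc}
An \emph{intersection calculus} is a family of bigraded spaces $\cA(\R^n)$, $n\ge1$, of currents of order zero, together with associative and graded-commutative products, such that the following hold.
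\begin{enumerate}
\item The family is stable under $d'$, $d''$, $J$ and exterior products.
\item The products satisfy the Leibniz rule for $d'$ and $d''$.
\item Every convex function $u$ on $\R^n$ lies in $\cA(\R^n)$, and $u\wedge T=uT$ for all $T\in\cA(\R^n)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:max}
The $H$-forms are an intersection calculus, and every intersection calculus $\cA$ satisfies $\cA(\R^n)\subseteq H(\R^n)$ for all $n$. If $\cA$ satisfies \eqref{eq:diag}, then its product is the restriction of the product of $H$.
\end{thm}

The idea is to recover the Hessian mass of $T$ from the intersections of $T\times JT$ with currents $d'd''u$. For a current $R$ of top degree, $\mass(R)\in[0,\infty]$ denotes its total variation. It is lower semicontinuous for weak convergence. For a compactly supported $(r,r)$-current $R$ on $\R^m$, put $k=m-r$ and
$$P(R):=\sup\ \mass\big(d'd''u_1\wedge\dots\wedge d'd''u_k\wedge R\big),$$
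where the supremum is over all smooth convex $1$-Lipschitz functions $u_i$. The functional $P$ is convex and translation invariant, so it does not increase under convolution with a probability density. For a constant $(r,r)$-form $R$ and a positive definite $G$, put
$$s_G(R):=\max\Big\{\Big|R\wedge\prod_{i=1}^kd'\ell_i\wedge d''\ell_i\Big|\ :\ \ell_i\text{ linear functions with }\ell_i^2\le G\Big\}.$$

\begin{lem}\label{lem:osc}
For every $R\in A_c^{r,r}(\R^m)$ and every $G\in\G(\R^m)$, we have $\int s_G(R)\le C\,P(R)$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. Write $G=D^2u$ and $s=s_G(R)$. By continuity, there are finitely many disjoint open cubes $Q_a\subseteq\{s>0\}$ with $\sum_a\int_{Q_a}s\ge\frac12\int s$, and linear functions $\ell_{a,1},\dots,\ell_{a,k}$, such that
$$\ell_{a,i}^2\le G\quad\text{and}\quad\Big|R\wedge\prod_id'\ell_{a,i}\wedge d''\ell_{a,i}\Big|\ge s/2\qquad\text{on }Q_a.$$
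In particular, the $\ell_{a,i}$ are linearly independent for each $a$. Choose $\chi_a\in C_c^\infty(Q_a)$ with $0\le\chi_a\le1$ and $\int\chi_a^ks\ge\frac12\int_{Q_a}s$. For large $\lambda$, put
$$w_i=\lambda^{-2}\sum_a\chi_a\cos(\lambda\ell_{a,i}).$$
Then $\nabla w_i=O(\lambda^{-1})$ and $D^2w_i=-\sum_a\chi_a\cos(\lambda\ell_{a,i})\,\ell_{a,i}^2+O(\lambda^{-1})$, with supports in a fixed compact set. So the two functions $(2u\pm w_i)/3$ are convex and $1$-Lipschitz for large $\lambda$, and $w_i$ is $3/2$ times their difference. By multilinearity and $|\cos|\ge\cos^2$,
$$3^kP(R)\ge\int\Big|R\wedge\prod_id'd''w_i\Big|\ge\frac12\sum_a\int\chi_a^k\,s\prod_i\cos^2(\lambda\ell_{a,i})-O(\lambda^{-1}).$$
By linear independence and the Riemann--Lebesgue lemma, $\prod_i\cos^2(\lambda\ell_{a,i})$ converges weakly to $2^{-k}$. Hence $3^kP(R)\ge2^{-k-3}\int s$.
\end{proof}

\begin{lem}\label{lem:alg}
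Let $\alpha\ne0$ be a constant $(p,q)$-form on $\R^n$. Then $s_G(\alpha\times J\alpha)>0$ for every positive definite $G$ on $\R^{2n}$.
\end{lem}

\begin{proof}
Put $r=p+q$. It is enough to find linear maps $a,b\colon\R^r\to\R^n$ with
$$(a,b)^*(\alpha\times J\alpha)=a^*\alpha\wedge Jb^*\alpha\ne0.$$
Indeed, this form has top degree on $\R^r$. So $(a,b)$ is then injective, and we may take for the $\ell_i$ small multiples of equations for its image.

Choose a monomial $d'x_{i_1}\cdots d'x_{i_p}\,d''x_{i_{p+1}}\cdots d''x_{i_r}$ that occurs in $\alpha$, and let $c\colon\R^r\to\R^n$ send $e_j$ to $e_{i_j}$. Then $d'x_1\cdots d'x_p\,d''x_{p+1}\cdots d''x_r$ occurs in $c^*\alpha$. Let $\theta$ run through the diagonal $(r\times r)$-matrices with entries $\pm1$ and put
$$\gamma=2^{-r}\sum_\theta\det(\theta)\,(c\theta)^*\alpha.$$
This average retains exactly those monomials of $c^*\alpha$ in which every index occurs once. So $\gamma=\sum_{|I|=p}\gamma_I\,d'x_I\wedge d''x_{I^c}$, and $\gamma\ne0$. In $\gamma\wedge J\gamma$, the product of the terms for two different index sets vanishes. Furthermore,
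$$d'x_I\wedge d''x_{I^c}\wedge d''x_I\wedge d'x_{I^c}=(-1)^{qr+pq}\,(d'x_I\wedge d'x_{I^c})\wedge(d''x_I\wedge d''x_{I^c})$$
does not depend on $I$. Thus $\gamma\wedge J\gamma=\pm\sum_I\gamma_I^2\ne0$. Expanding, we find $\theta$ and $\theta'$ such that $a=c\theta$ and $b=c\theta'$ have the required property.
\end{proof}

\begin{prop}\label{prop:converse}
Every bihomogeneous current $T$ on $\R^n$ with compact support satisfies
$$\|T\|^2\le C\,P(T\times JT).$$
\end{prop}

\begin{proof}
The form $T_\eps\times JT_\eps$ is the convolution of $T\times JT$ with a probability density. By lower semicontinuity of $\|\cdot\|$, we may therefore assume that $T$ is smooth. Let $(p,q)$ be its bidegree and put $k=2n-p-q$.

Let $\Sigma$ be the unit sphere of constant $(p,q)$-forms for the standard metric. The function $\sigma(\alpha,\alpha')=s_{\rm std}(\alpha\times J\alpha')$ is continuous on $\Sigma\times\Sigma$, and it is positive on the diagonal by Lem.~\ref{lem:alg}. So there are a finite Borel partition $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_l$ and a constant $c>0$ such that $\sigma\ge c$ on each $\Sigma_i\times\Sigma_i$. Both depend only on $n$, $p$ and $q$.

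Let $g\in\G(\R^n)$, so that $G=(g\oplus g)/2\in\G(\R^{2n})$. Where $T(x)\ne0$, write $T(x)=|T(x)|_g\cdot a_x^*\alpha(x)$ with $a_x=g(x)^{1/2}$ and $\alpha(x)\in\Sigma$. The change of coordinates $a_x\times a_y$ shows that
$$s_G(T\times JT)(x,y)=2^{-k}\,m_g(T)(x)\,m_g(T)(y)\,\sigma\big(\alpha(x),\alpha(y)\big).$$
With $E_i=\{x:\alpha(x)\in\Sigma_i\}$, Lem.~\ref{lem:osc} and the Cauchy--Schwarz inequality give
$$C\,P(T\times JT)\ge2^{-k}c\sum_{i=1}^l\Big(\int_{E_i}m_g(T)\Big)^2\ge\frac{2^{-k}c}{l}\Big(\int m_g(T)\Big)^2.$$
Take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:max}]
(a) Thm.~\ref{thm:main} and Prop.~\ref{prop:DC} show that $H$ is an intersection calculus.

(b) Let $\cA$ be an intersection calculus and let $T\in\cA(\R^n)$ have bidegree $(p,q)$. Put $R=T\times JT\in\cA(\R^{2n})$ and $k=2n-p-q$. Let $\cC$ be the set of convex $1$-Lipschitz functions on $\R^{2n}$ that vanish at $0$. It is compact for the metric $\sup|u-u'|/(1+|x|^2)$, which induces locally uniform convergence, and its diameter is at most $1$. For $u_i\in\cC$, form in $\cA$ the product
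$$\Phi(u_1,\dots,u_k):=d'd''u_1\wedge\dots\wedge d'd''u_k\wedge R.$$
This is a current of order zero, and it is multilinear and symmetric in the $u_i$. By Lem.~\ref{lem:Du}, it equals $\mathcal D_{u_1}\cdots\mathcal D_{u_k}R$. So it is the ordinary product if all $u_i$ are smooth, and it is weakly continuous in $u_1$ when the other arguments are fixed. By symmetry, it is weakly continuous in each argument separately.

(c) Fix a test function $\chi$ on $\R^n$, and define for $0\le i\le k$
$$F_i(u_{i+1},\dots,u_k):=\sup_{u_1,\dots,u_i\in\cC}\mass\big((\chi\times\chi)\,\Phi(u_1,\dots,u_k)\big).$$
We claim that all $F_i$ are finite. This holds for $i=0$. Assume it for $i-1$ and fix $u_{i+1},\dots,u_k$. The function $F(u)=F_{i-1}(u,u_{i+1},\dots,u_k)$ on $\cC$ is finite, and it is lower semicontinuous as a supremum of such functions. By Baire's theorem, it is bounded by some $L$ on a closed ball of radius $t\in(0,1]$ around some $u_0\in\cC$. For every $u\in\cC$, this ball contains $(1-t)u_0+tu$. Linearity of $\Phi$ in the $i$-th argument then gives $F(u)\le2L/t$, which proves the claim.

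(d) For $i=k$, we obtain $P\big(\chi T\times J(\chi T)\big)<\infty$. So $\|\chi T\|<\infty$ by Prop.~\ref{prop:converse}. This shows $\cA\subseteq M$. Since $\cA$ is stable under $d'$ and $d''$, it follows that $\cA\subseteq H$.

(e) The functions $\varphi_i$ are convex, so Lem.~\ref{lem:Du} applies to them and $\Delta\in\cA(\R^{2n})$. If $\cA$ satisfies \eqref{eq:diag}, then its product is given by \eqref{eq:formula}, and so is the product of $H$.
\end{proof}

\begin{ex}\label{ex:log}
On $\R^3$, the current $d'd''\log|x|$ is closed and has locally integrable coefficients. It is not an $H$-form by Prop.~\ref{prop:DC}, because $\log|x|$ is not locally bounded. By Thm.~\ref{thm:max}, no intersection calculus contains it. In particular, the currents $T$ for which $T$, $d'T$, $d''T$ and $d'd''T$ merely have order zero admit no product as in Def.~\ref{def:calc}.
\end{ex}

\end{document}
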